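\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\bR}{\mathbf R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ch}{\mathrm H}

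\title{\bf Value and saddle points of degenerate path-dependent stochastic differential games with continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study zero-sum games in weak formulation in which both players control the drift and the volatility of a path-dependent, possibly degenerate, state. The coefficients are only bounded and continuous. Under the Isaacs condition, the upper and lower values are the largest and the smallest viscosity solutions of the path-dependent Isaacs equation. Three properties are then equivalent: the equation has a unique solution; the game has a value; the game has a saddle point in controls which are feedbacks of the state, of its drift part and of the accrued cost. A value and a saddle point exist for Lipschitz coefficients, and for generic coefficients with any prescribed modulus of continuity. For Lipschitz volatility games with a convex range of covariances, the saddle point is a feedback of the state alone, and its closed-loop equation has a weak solution.
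\end{abstract}

\section{Introduction}

The two basic questions about a zero-sum differential game are whether it has a value and whether the value is attained. For deterministic games with Lipschitz dynamics, both were answered by Krasovskii and Subbotin \cite{KS}, who implement a feedback control by sampling it on a fine time grid. For stochastic games, the value was obtained by Fleming and Souganidis \cite{FS} with strategies played against controls, and by Pham and Zhang \cite{PZ} and S\^irbu \cite{Sirbu} with simple feedback controls. Saddle points were constructed by Hamad\`ene and Lepeltier \cite{HL} when the volatility is non-degenerate and uncontrolled.

Possama\"i, Touzi and Zhang \cite{PTZ} consider path-dependent games with controlled volatility and general feedback controls.\footnote{All references to statements of \cite{PTZ}, including the objection in Example \ref{ex:empty}, concern the arXiv version of August 2018.} Their main result, \cite[Theorem 3.6]{PTZ}, asserts that the value exists under three hypotheses: the drift and the volatility do not depend on the state, the Isaacs condition holds, and the Isaacs equation has a unique viscosity solution in the sense of Ekren, Touzi and Zhang \cite{ETZ}. Their verification theorem gives a saddle point if this solution has Sobolev-type regularity and the resulting closed-loop equation is solvable.

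For Lipschitz path-dependent coefficients, the value was obtained in other formulations by F.~Zhang \cite{FZ} and by Tang and Zhou \cite{TZ}. Comparison theorems for several notions of solution are in \cite{RTZ,EZ,TZ}. The recent first-order results of Gomoyunov \cite{Gom} also rest on a local Lipschitz condition. For merely continuous coefficients and a single player, Criens and Niemann \cite{CN} showed that the value function is a semicontinuous viscosity solution.

Our first main result, Theorem \ref{thm:value}, removes the first of the three hypotheses and puts nothing in its place. It also shows that the other two are necessary. Some care is needed in defining the game, because a player can otherwise profit from making the state equation unsolvable; see Section \ref{sec:form}. Theorem \ref{thm:generic} then shows that the value exists for generic continuous coefficients.

Our second main result, Theorem \ref{thm:saddle}, says that a game which has a value at every position has a saddle point. Neither ellipticity nor differentiability of the value is required. This is a stochastic counterpart, for controls with memory, of the theorem of Krasovskii and Subbotin. The optimal controls use the drift part of the state and the accrued running cost. These are functionals of the state when, for instance, only the volatility is controlled. An example shows that in general this information cannot be dispensed with.

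Several ideas are borrowed. Sampling and stable functions come from \cite{KS}. The equivalence between stability and the viscosity inequalities is, at first order, due to Subbotin \cite{Sub}; see Keller \cite{Keller} for a second-order approach through mean viability. Time discretisation goes back to \cite{FS,Nisio}, compactness of relaxed laws to \cite{ENJ}, and generic uniqueness to Orlicz \cite{Orlicz}.

\medskip\noindent{\bf Notations:} Let $\Omega:=\{\om\in C([0,T],\R^d):\om_0=0\}$, with canonical process $X$, raw filtration $\mathbb F=(\mathcal F_t)$, and $\|\om\|_t:=\sup_{s\le t}|\om_s|$. The set of positions $\Theta:=[0,T]\times\Omega$ carries the pseudo-distance $d_\infty((t,\om),(t',\om')):=|t-t'|+\|\om_{\cdot\wedge t}-\om'_{\cdot\wedge t'}\|_T$. We write u.s.c.\ and l.s.c.\ for upper and lower semicontinuous, and $w^*,w_*$ for the envelopes of $w$ under $d_\infty$. The path $\om\otimes_tx$ equals $\om$ on $[0,t]$ and $\om_t+x_{\cdot-t}$ afterwards. The symmetric matrices $\mathbb S^d$ carry the Euclidean inner product, and $c^+$ is the pseudo-inverse of $c$. We set
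\[
\Omega_j:=\{\om\in\Omega:|\om_t-\om_s|\le j|t-s|^{1/3}\text{ for all }s,t\},\qquad\Omega_*:=\textstyle\bigcup_{j\ge1}\Omega_j .
\]
Each $\Omega_j$ is compact. Constants $C$ may change from line to line.

\section{Formulations of the game}\label{sec:form}

The action sets $A_0,A_1$ are Borel subsets of Polish spaces, and $A:=A_0\times A_1$. Player 0 minimises and Player 1 maximises. The following condition, slightly weaker than \cite[Assumption 3.1]{PTZ}, is in force throughout.

\begin{assumption}\label{ass}
The map $(b,\sigma,f):\Theta\times A\to\R^d\times\mathbb S^d\times\R$ is bounded and Borel. It is continuous at each point of $\Theta$, uniformly in $a\in A$. The terminal payoff $\xi$ belongs to $C_b(\Omega)$.
\end{assumption}

Put $k:=(b,\sigma^2,f)$ and
\[
h_t(\om,z,\gamma,a):=(z,\tfrac12\gamma,1)\cdot k_t(\om,a),\qquad \ol H:=\inf_{a_0}\sup_{a_1}h,\qquad \ul H:=\sup_{a_1}\inf_{a_0}h .
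\]
The Isaacs condition reads
\begin{equation}\label{isaacs}
\ol H=\ul H=:H.
\end{equation}

\subsection{Exact weak solutions}

A \emph{state feedback control} of Player $i$ is an $\mathbb F$-progressively measurable $A_i$-valued process. For a pair $\alpha=(\alpha^0,\alpha^1)$, let $\cP(\alpha)$ be the set of laws of weak solutions of
\[
\dd X_t=b_t(X,\alpha_t)\dd t+\sigma_t(X,\alpha_t)\dd W_t,
\]
and let $J(\alpha,\PP):=\E^\PP[\xi+\int_0^Tf_t(X,\alpha_t)\dd t]$. The values in \cite{PTZ} are
\begin{equation}\label{Vw}
\ol V^{\rm w}_0:=\inf_{\alpha^0}\sup_{\alpha^1}\sup_{\PP\in\cP(\alpha)}J(\alpha,\PP),\qquad
\ul V^{\rm w}_0:=\sup_{\alpha^1}\inf_{\alpha^0}\inf_{\PP\in\cP(\alpha)}J(\alpha,\PP).
\end{equation}
There $\sup\emptyset=-\infty$, $\inf\emptyset=\infty$, and a control is admitted if it has a weak solution against at least one opposing control. The proof of \cite[Theorem 3.6]{PTZ} uses the inequality $\ul V^{\rm w}_0\le\ol V^{\rm w}_0$. With so many admissible controls, this can fail.

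\begin{example}\label{ex:empty}
Let $d=2$, $T=1$, $A_0=A_1=[-1,1]$, $b=(a_0,a_1)$, $\sigma=0$, $f=0$ and $\xi=(-1)\vee(\om^2_1\wedge1)$. All the hypotheses of \cite[Theorem 3.6]{PTZ} hold; uniqueness follows from Theorems \ref{thm:value} and \ref{thm:generic} below. The control $\alpha^1\equiv1$ gives $\ul V^{\rm w}_0\ge1$.

Let $\alpha^0_t(\om):=0$ if $\om^2_s=-s$ for all $s\le t$. Otherwise, let $\alpha^0_t(\om):=-1$ if $\om^1_t\ge0$, and $\alpha_t^0(\om):=1$ if $\om^1_t<0$. This control has a solution against $\alpha^1\equiv-1$. Along any solution, $|X^1|$ is non-increasing, so $X^1\equiv0$ and $\alpha^0=0$ a.e. This forces $X^2_t=-t$. Hence $\ol V_0^{\rm w}\le-1$.
\end{example}

Call a control \emph{simple} if it takes finitely many values and is constant in time on the intervals $[t_i,t_{i+1})$ of a finite deterministic grid. Call a state feedback control \emph{playable} if it has a weak solution against every simple state feedback control. One way to repair \eqref{Vw} is to admit only playable controls. We denote the resulting values by $\ol V_0^{\rm pl}$ and $\ul V_0^{\rm pl}$. Our results on the value cover this formulation, but it is too narrow for saddle points.

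\begin{example}\label{ex:slide}
Let $d=1$, $A_0=A_1=[-1,1]$, $b=a_0+a_1$, $\sigma=f=0$ and $\xi=\|\om\|_T\wedge1$. Playing $-\mathrm{sgn}(X_{t_i})$ on a grid of mesh $\delta$ keeps $|X|\le2\delta$, so the value is $0$. An optimal $\alpha^0$ can have no solution other than $X\equiv0$. It thus has a solution against at most one constant $a_1$, and it is not playable.
\end{example}

\subsection{Exact and sampled plays}

We therefore admit all feedback controls, and judge each one both by its exact solutions and by its sampled versions. Fix $L$ such that $k$ takes its values in the compact convex set
\[
\mathbb B:=\{(\beta,c,\varphi)\in\R^d\times\mathbb S^d\times\R:\ |\beta|\le L,\ c\ge0,\ \mathrm{Tr}\,c\le2L,\ |\varphi|\le L\}.
\]
Let $\mathbb L$ be the compact set of Lipschitz paths which start at $0$ and have derivative in $\mathbb B$ a.e. On $\widehat\Omega:=\Omega\times\mathbb L$, we denote the canonical process by $(X,K)$, with $K=(B,Q,F)$, and its raw filtration by $\widehat{\mathbb F}$. For $\theta=(t,\om)$, let $\cS(\theta)$ be the set of laws on $\widehat\Omega$ under which $X=\om$ and $K=0$ on $[0,t]$, and
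\[
M:=X-X_{\cdot\wedge t}-B\quad\text{and}\quad MM^\top-Q\quad\text{are martingales}.
\]
Thus $B$ is the drift part of $X$ and $Q$ is its quadratic variation. The process $F$ records the running cost.

A \emph{feedback control} of Player $i$ is an $\widehat{\mathbb F}$-progressively measurable $A_i$-valued process. A \emph{weak solution} for a pair $\alpha$ is a law in $\cS(\theta)$ under which $\dot K_s=k_s(X,\alpha_s)$ a.e.\ on $[t,T]$. For state feedback controls, this is the previous notion. Set
\[
\bR_s(\om,a_0):=\ol{\rm conv}\,\{k_s(\om,a_0,a_1):a_1\in A_1\}.
\]
A \emph{play} of $\alpha^0$ from $\theta$ is a law $\PP\in\cS(\theta)$ such that $\dot K_s\in\bR_s(X,\alpha^0_s)$, $\dd s\otimes\dd\PP$-a.e.\ on $[t,T]$. Every weak solution for $(\alpha^0,\alpha^1)$ is a play of $\alpha^0$, whatever $\alpha^1$ is.

For a partition $\pi=(s_j)$ of $[t,T]$ with mesh $|\pi|$, the sampled control $\alpha^{0,\pi}$ equals $\alpha^0_{s_j}$ on $[s_j,s_{j+1})$. Sampled controls always have plays, as the proof of Theorem \ref{thm:dpp} shows. The payoff guaranteed by $\alpha^0$ is
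\[
\ol J(\theta,\alpha^0):=\lim_{\delta\downarrow0}\ \sup\big\{\E^\PP[\xi+F_T]:\ \PP\text{ is a play from $\theta$ of }\alpha^0,\text{ or of some }\alpha^{0,\pi}\text{ with }|\pi|\le\delta\big\}.
\]
We define $\ul J(\theta,\alpha^1)$ symmetrically, and
\[
\ol V(\theta):=\inf_{\alpha^0}\ol J(\theta,\alpha^0),\qquad\ul V(\theta):=\sup_{\alpha^1}\ul J(\theta,\alpha^1),
\]
where all feedback controls are allowed. The game has a \emph{value} at $\theta$ if $\ol V(\theta)=\ul V(\theta)$, and we then denote it by $V(\theta)$. A \emph{saddle point} at $\theta$ is a pair $\widehat\alpha$ with $\ol J(\theta,\widehat\alpha^0)=\ul J(\theta,\widehat\alpha^1)$. Since $\ul V\le\ol V$ by Theorem \ref{thm:value}, this number is the value, and both controls are exactly optimal.

\section{Main results}

\subsection{Characterisation of the upper and lower values}

Consider the path-dependent equation
\begin{equation}\label{ppde}
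-\partial_tu-G_t(\om,\partial_\om u,\partial^2_{\om\om}u)=0,\quad t<T,\qquad u_T=\xi .
\end{equation}
We use the jets of \cite{PTZ}. Let $\cP_L$ be the set of laws of $X$ under the elements of $\cS(0,0)$. Let $\ch_\eps:=\inf\{s:s+\|X\|_s\ge\eps\}$ and $q^{z,\gamma}(x):=z\cdot x+\frac12x\cdot\gamma x$. For $t<T$, we write $(\kappa,z,\gamma)\in\ul{\mathcal J}^Lw(t,\om)$ if, for some $\eps\in(0,T-t]$,
\begin{equation}\label{jet}
w_t(\om)\ge\E^\PP\big[w_{t+\tau}(\om\otimes_tX)-\kappa\tau-q^{z,\gamma}(X_\tau)\big]
\end{equation}
for all $\PP\in\cP_L$ and all $\mathbb F$-stopping times $\tau\le\ch_\eps$. The set $\ol{\mathcal J}^Lw(t,\om)$ is defined by the reverse inequality.

\begin{definition}
A \emph{subsolution} of \eqref{ppde} is a bounded u.s.c.\ function $w$ with $w_T\le\xi$ such that, for some $L$, we have $\kappa+G_t(\om,z,\gamma)\ge0$ whenever $(\kappa,z,\gamma)\in\ul{\mathcal J}^Lw(t,\om)$. \emph{Supersolutions} are l.s.c., and are defined with $\ol{\mathcal J}^L$ and the reverse inequalities. A bounded function $u$ is a \emph{viscosity solution} if $u^*$ is a subsolution and $u_*$ is a supersolution.
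\end{definition}

For continuous functions, this is \cite[Definition 3.4]{PTZ}. Passing to envelopes is the usual convention for discontinuous solutions. The jets shrink as $L$ grows, so $L$ may always be enlarged.

\begin{theorem}\label{thm:value}
Let Assumption \ref{ass} hold.

{\rm(i)} The function $\ol V$ is the largest subsolution of \eqref{ppde} with $G=\ol H$, and $\ul V$ is the smallest supersolution with $G=\ul H$. Both are unchanged if only simple state feedback controls are allowed. Moreover $\ul V\le\ol V$, and $\ol V^{\rm pl}_0,\ul V^{\rm pl}_0\in[\ul V_0,\ol V_0]$.

{\rm(ii)} Under \eqref{isaacs}, $\ol V$ and $\ul V$ are the largest and the smallest viscosity solutions of \eqref{ppde} with $G=H$. Hence the game has a value at $\theta$ if and only if all viscosity solutions agree at $\theta$.

{\rm(iii)} If the game has a value at every position for every $\xi\in C_b(\Omega)$, then \eqref{isaacs} holds.
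\end{theorem}

\begin{remark}
(i) Suppose that the sets $k_t(\om,a_0,A_1)$ are compact and convex. Given a play of a simple state feedback control, we may project $\dot K$ on the filtration of $X$ and select an action of Player 1 measurably. This gives a weak solution with the same payoff. In this case $\ol V$ is therefore the function $\ol V^{\rm pc}$ of \cite[Section 4]{PTZ}.

(ii) Suppose that $A$ is compact and $k$ is continuous in $a$. Replace $A_i$ by the set of probability measures on it, and $k$ by its integral against the product measure. Assumption \ref{ass} is preserved, and \eqref{isaacs} holds by the minimax theorem. So Theorem \ref{thm:value} and Corollary \ref{cor} cover the mixed formulation proposed in \cite[Remark 6.3]{PTZ}.
\end{remark}

Once $b$ depends on the state, uniqueness among uniformly continuous solutions, as assumed in \cite{PTZ}, is no longer enough.

\begin{example}
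Take no controls, $d=T=1$, $\sigma=f=0$, $b=2\sqrt{|\om_t|\wedge1}$ and $\xi=0\vee(\om_1\wedge1)$. Then $\ul V_0=0$ and $\ol V_0=1$. The function $\ol V$ is the payoff along the maximal solution of the differential equation, and it is uniformly continuous. Any continuous viscosity solution equals $\ol V$ where $\om_t>0$, because $\ul V=\ol V$ there. By continuity, it equals $\ol V$ where $\om_t=0$. Where $\om_t<0$, Proposition \ref{prop:visc} shows that it is constant along the trajectory until the latter reaches $0$. So $\ol V$ is the only continuous solution, and yet there is no value.
\end{example}

\subsection{Lipschitz and generic coefficients}

Fix $A$, a constant $R$ and a modulus of continuity $\varrho$. Let $\mathfrak G$ be the set of triples $\mathfrak g=(b,\sigma,f)$ which satisfy Assumption \ref{ass}, condition \eqref{isaacs}, and
\[
|\mathfrak g|\le R,\qquad|\mathfrak g_t(\om,a)-\mathfrak g_t(\om',a)|\le\varrho(\|\om-\om'\|_t).
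\]
Given a dense sequence $(\om^j)$ in $\Omega$, the distance $\sum_j2^{-j}\sup_{t,a}|\mathfrak g_t-\mathfrak g'_t|(\om^j,a)$ makes $\mathfrak G$ complete. It metrises uniform convergence on the sets $[0,T]\times\mathcal K\times A$ with $\mathcal K\subset\Omega$ compact.

\begin{theorem}\label{thm:generic}
{\rm(i)} Assume \eqref{isaacs}, and that for some $C,\delta>0$
\begin{equation}\label{lip}
|(b,\sigma)_t(\om,a)-(b,\sigma)_t(\om',a)|\le C\|\om-\om'\|_t\quad\text{whenever }\om=\om'\text{ on }[0,(t-\delta)^+].
\end{equation}
Then $\ol V=\ul V$ on $\Theta$. If $b,\sigma,f,\xi$ are Lipschitz in $\om$, uniformly in $(t,a)$, then so is $V$.

{\rm(ii)} There is a dense $G_\delta$ subset of $\mathfrak G$ on which $\ol V=\ul V$ on $[0,T]\times\Omega_*$ for every $\xi\in C_b(\Omega)$.
\end{theorem}

Part (i) is to be expected from \cite{FZ,TZ}, and it uses a reduction to Markovian games as in \cite{FZ}. We prove it because we need it in the present formulation.

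\subsection{Existence of saddle points}

\begin{theorem}\label{thm:saddle}
Suppose that $\ol V=\ul V$ on $[0,T]\times\Omega_*$.

{\rm(i)} The game has a saddle point $\widehat\alpha$ at $(0,0)$.

{\rm(ii)} Suppose also that \eqref{isaacs} holds, that $b,\sigma,f,\xi$ are Lipschitz in $\om$ uniformly in $(t,a)$, and that the sets $k_t(\om,A)$ are compact and convex. Then $\widehat\alpha$ can be chosen so that it has a weak solution.

{\rm(iii)} Suppose that there are a constant matrix $\Pi$ and a progressively measurable family of affine maps $\ell_t(\om)$ such that
\[
\Pi\sigma\equiv0,\qquad(b,f)_t(\om,a)=\ell_t(\om)\big[\sigma_t^2(\om,a),\Pi b_t(\om,a)\big].
\]
Then, in both {\rm(i)} and {\rm(ii)}, $\widehat\alpha$ can be chosen to consist of state feedback controls.
\end{theorem}

By Theorem \ref{thm:generic}, the opening hypothesis holds under \eqref{isaacs} and \eqref{lip}, so in particular in case (ii). It also holds generically. Applying (i) to shifted games, and using Theorem \ref{thm:value}, we obtain the following.

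\begin{corollary}\label{cor}
Under Assumption \ref{ass} and \eqref{isaacs}, the following are equivalent:

{\rm(a)} equation \eqref{ppde} with $G=H$ has a unique viscosity solution;

{\rm(b)} the game has a value at every position;

{\rm(c)} the game has a saddle point at every position.
\end{corollary}

The condition in (iii) holds with $\Pi=0$ if only the volatility is controlled. It holds with $\Pi=I_d$ if $\sigma=0$ and $f$ is uncontrolled. Under (ii) and (iii) together, we get state feedback controls with $\cP(\widehat\alpha)\ne\emptyset$ and
\begin{equation}\label{nash}
J(\widehat\alpha^0,\alpha^1,\PP)\le V_0\le J(\alpha^0,\widehat\alpha^1,\PP')\quad\text{for all }\alpha^0,\alpha^1,\ \PP\in\cP(\widehat\alpha^0,\alpha^1),\ \PP'\in\cP(\alpha^0,\widehat\alpha^1).
\end{equation}
These are the inequalities derived in \cite[Theorem 3.10]{PTZ} from an assumed regular solution.

Without a condition such as (iii), state feedback controls do not suffice in (i).

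\begin{example}\label{ex:hidden}
Let $d=T=1$, $A_0=A_1=[-1,1]$, $b=a_1$, $\sigma=0$ and $f=a_0a_1$. Then \eqref{isaacs} and \eqref{lip} hold. Let $\eta:[0,1]\to\{-1,1\}$ be Borel and take each value on a set of positive measure in every interval. The map $\om\mapsto\int_0^1\eta\,\dot\om\,\dd t$ is continuous on the compact set of $1$-Lipschitz paths. Extend it to $\xi\in C_b(\Omega)$. The payoff is then $\int_0^1(\eta+\alpha^0)\dot X\dd t$. The value is $0$, since Player 1 can play $0$ and Player 0 can approximate $-\eta$ by step functions.

Let $\alpha^0$ be a state feedback control, $\om^*:=\int_0^\cdot\eta\,\dd t$ and $\varphi(t):=\alpha^0_t(\om^*)$. The path $\om^*$ gives a play of $\alpha^{0,\pi}$ with payoff $\int_0^1|\eta+\varphi^\pi|\dd t$. One of the sets $\{\varphi\ge0\}$ and $\{\varphi<0\}$ is dense in some interval $I$, say the first. If the points of $\pi\cap I$ are chosen in that set, the payoff is at least $\mathrm{Leb}(I\cap\{\eta=1\})-|\pi|$. So $\alpha^0$ is not optimal.
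\end{example}

We leave two questions open. The first is whether the Lipschitz condition can be removed from (ii). The second is whether, under (ii) alone, there are state feedback controls with $\cP(\widehat\alpha)\neq\emptyset$ which satisfy \eqref{nash} without being required to withstand sampling.

\section{Dynamic programming and extremal solutions}

We argue for Player 0. The statements for Player 1 follow by exchanging the players and changing the signs of $f$ and $\xi$.

\subsection{The dynamic programming principle}\label{sec:dpp}

In this subsection, $\xi$ need only be bounded and u.s.c., and $k$ may jump at finitely many deterministic times. We use three standard facts.

\begin{itemize}
\item[(F1)] For $\PP\in\cS(t,\om)$, $t\le r\le s$ and $p\ge2$, we have $\E^\PP[\sup_{[r,s]}|X-X_r|^p]\le C_p(s-r)^{p/2}$. Consequently, if $\theta_n\to\theta$ and $\PP_n\in\cS(\theta_n)$, a subsequence converges weakly to an element of $\cS(\theta)$. By Kolmogorov's criterion, $\PP[X\notin\Omega_l]\to0$ as $l\to\infty$, uniformly over $\PP\in\cS(\theta)$ and $\theta\in[0,T]\times\Omega_j$, for each $j$.
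\item[(F2)] The family $\cS$ is stable under conditioning and pasting at deterministic times, $K$ being restarted from $0$ \cite[Sections 1.2 and 6.1]{SV}. The kernels we paste come from the Jankov--von Neumann theorem: a Borel subset of a product of Polish spaces has a universally measurable selector on its projection \cite[Proposition 7.49]{BS}.
\item[(F3)] A stochastic differential equation with bounded progressively measurable coefficients which are continuous in the path has a weak solution; see e.g.\ \cite[Lemma 7.1]{PTZ}. By pasting, every pair of simple controls has a weak solution.
\end{itemize}

For a simple control $\beta$ of Player 0 and $r\le s$, define on $\widehat\Omega$ the \emph{defect}
\[
\Delta^\beta_{r,s}:=\max_{r\le r'\le s'\le s,\ |p|\le1}\ \int_{r'}^{s'}\Big(p\cdot\dot K_v-\max_{y\in\bR_v(X,\beta_v)}p\cdot y\Big)\dd v .
\]
It is non-negative and Lipschitz in $(r,s)$. It is monotone and subadditive in the interval $[r,s]$. It vanishes exactly when $\dot K_v\in\bR_v(X,\beta_v)$ a.e.\ on $[r,s]$. With $\Lambda:=\mathrm{diam}\,\mathbb B$, we have
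\begin{equation}\label{defect}
\Delta^\beta_{r,s}\le\Lambda\,\mathrm{Leb}\{v\in[r,s]:\dot K_v\notin\bR_v(X,\beta_v)\}.
\end{equation}
If $\beta$ is a constant $a_0$, the defect is also continuous on $\widehat\Omega$.

For $t\le s$, $m\in\mathbb N\cup\{\infty\}$ and a bounded u.s.c.\ $\mathcal F_s$-measurable function $\phi$, set
\[
\cE^{a_0,m}_{t,s}\phi(\om):=\max_{\PP\in\cS(t,\om)}\E^\PP\big[\phi(X)+F_s-m\Delta^{a_0}_{t,s}\big],\qquad\cE^{a_0}_{t,s}:=\cE^{a_0,\infty}_{t,s},
\]
with $\infty\cdot0=0$. So $\cE_{t,s}^{a_0}$ maximises over the plays of $a_0$ on $[t,s]$, and it does not depend on $L$.

\begin{lemma}\label{lem:E}
{\rm(i)} If $\phi_n\downarrow\phi$ and $m_n\uparrow m$, then $\cE^{a_0,m_n}_{t,s}\phi_n\downarrow\cE^{a_0,m}_{t,s}\phi$.

{\rm(ii)} $\cE^{a_0,m}_{t,s}\phi(\om)$ is u.s.c.\ in $(t,\om)\in[0,s]\times\Omega$ and bounded by $\sup|\phi|+L(s-t)$.

{\rm(iii)} $\cE^{a_0}_{t,r}\cE^{a_0}_{r,s}\phi\le\cE^{a_0}_{t,s}\phi$ for $t\le r\le s$.
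\end{lemma}

\begin{proof}
On a compact set, the maxima of a decreasing sequence of u.s.c.\ functions decrease to the maximum of the limit. With monotone convergence, this gives (i). Semicontinuity follows from (F1) for $m<\infty$, and then from (i) for $m=\infty$. The bound from above is clear, and the bound from below follows from (F3). For (iii), paste maximisers at time $r$.
\end{proof}

An \emph{index} $\iota$ consists of a grid $0=t_0<\dots<t_N=T$ and a non-empty finite set $A'\subset A_0$. Define
\begin{equation}\label{U}
U^{\iota,m}_T:=\xi,\qquad U^{\iota,m}_t:=\min_{a_0\in A'}\cE^{a_0,m}_{t,t_{i+1}}U^{\iota,m}_{t_{i+1}}\quad\text{for }t\in[t_i,t_{i+1}].
\end{equation}
By Lemma \ref{lem:E}, these functions are uniformly bounded and u.s.c.\ on $\Theta$, and they decrease to $U^\iota:=U^{\iota,\infty}$ as $m\uparrow\infty$. Also, $U^\iota$ decreases when $A'$ grows and, by (iii), when the grid is refined. Let $U:=\inf_\iota U^\iota$, which is u.s.c. The Lindel\"of property, applied to the open sets $\{(\theta,y):U^\iota(\theta)<y\}$, gives an increasing sequence of indices $\iota_n$ with $U^{\iota_n}\downarrow U$.

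For $m<\infty$, let $\beta=\beta^{\iota,m}$ be the simple state feedback control which uses on $[t_i,t_{i+1})$ the first minimiser in the definition of $U^{\iota,m}_{t_i}(X)$. By conditioning, for \emph{every} $\PP\in\cS(t_j,\om)$ and $i\ge j$,
\begin{equation}\label{super}
\E^\PP\big[U^{\iota,m}_{t_{i+1}}+F_{t_{i+1}}-m\Delta^\beta_{t_i,t_{i+1}}\,\big|\,\widehat{\mathcal F}_{t_i}\big]\le U^{\iota,m}_{t_i}+F_{t_i}.
\end{equation}

Call a bounded u.s.c.\ function $w$ \emph{stable} if $w_t\le\cE^{a_0}_{t,s}w_s$ for all $t\le s$ and $a_0\in A_0$.

\begin{theorem}\label{thm:dpp}
{\rm(i)} $U$ is the largest stable function whose terminal value is at most $\xi$.

{\rm(ii)} $\ol V=U$, and simple state feedback controls suffice in the definition of $\ol V$.

{\rm(iii)} For $t\le s$, $\ol V_t$ is the upper value of the game with horizon $s$ and terminal payoff $\ol V_s$.
\end{theorem}

\begin{proof}
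(i) A stable $w$ with $w_T\le\xi$ satisfies $w\le U^\iota$ by backward induction. To see that $U$ is stable, fix $t<s$ and $a_0$. We may assume that every $\iota_n$ contains $s$ and $a_0$. Deleting the grid points in $(t,s)$ does not change $U^{\iota_n}_s$, so $U_t\le\cE^{a_0}_{t,s}U^{\iota_n}_s$. Now apply Lemma \ref{lem:E} (i).

(ii) Let $\theta=(t,\om)$, let the grid of $\iota$ contain $t$, and let $\beta=\beta^{\iota,m}$. On each grid interval, $\beta^\pi$ differs from $\beta$ during a time at most $|\pi|$. By \eqref{defect} and \eqref{super}, every play of $\beta$ or of $\beta^\pi$ has payoff at most $U^{\iota,m}(\theta)+mN\Lambda|\pi|$. Hence $\ol J(\theta,\beta)\le U^{\iota,m}(\theta)$, and the infimum over simple state feedback controls is at most $U(\theta)$.

Conversely, take any feedback control $\alpha^0$ and any partition $\pi=(s_j)$. Paste successively, at each $s_j$, a maximiser for $\cE^{a_0}_{s_j,s_{j+1}}U_{s_{j+1}}(X)$ with $a_0=\alpha^0_{s_j}$. Since $U$ is stable, the result is a play of $\alpha^{0,\pi}$ with payoff at least $U(\theta)$. To justify the selection, note that the support function of $\bR_v(x,a_0)$ is continuous in $(v,x)$ between the jump times, and upper semianalytic in $a_0$. It is therefore jointly Borel once $a_0$ is restricted to a suitable Borel set of full measure for the law of $\alpha^0_{s_j}$. So (F2) applies.

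(iii) Let $U'$ be the upper value with horizon $s$ and payoff $U_s$. By (i) and (ii), $U\le U'$ on $[0,s]$. The function equal to $U'$ on $[0,s]$ and to $U$ on $[s,T]$ is u.s.c., and it is stable by Lemma \ref{lem:E} (iii). Hence $U'\le U$.
\end{proof}

\subsection{Stability and the viscosity property}

We return to Assumption \ref{ass}. By It\^o's formula, for $\PP\in\cS(0,0)$ and any stopping time $\tau$,
\begin{equation}\label{ito}
\Big|\E^\PP\big[q^{z,\gamma}(X_\tau)-z\cdot B_\tau-\tfrac12\gamma\cdot Q_\tau\big]\Big|\le L|\gamma|\,\E^\PP\int_0^\tau|X_v|\dd v .
\end{equation}

\begin{proposition}\label{prop:visc}
A bounded u.s.c.\ function $w$ with $w_T\le\xi$ is a subsolution of \eqref{ppde} with $G=\ol H$ if and only if it is stable.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $w$ be stable, and let $(\kappa,z,\gamma)\in\ul{\mathcal J}^Lw(t,\om)$ with corresponding $\eps$. Fix $a_0$ and a small $\delta>0$. Take a maximiser $\PP$ for $\cE^{a_0}_{t,t+\delta}w_{t+\delta}(\om)$. Apply \eqref{jet} to the law of its increments after $t$, with $\tau=\ch_\eps\wedge\delta$. By (F1), the event $\{\tau<\delta\}$ has probability $O(\delta^2)$. So \eqref{ito} and stability give
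\[
\E^\PP\big[w_{t+\delta}-\kappa\delta-z\cdot B_{t+\delta}-\tfrac12\gamma\cdot Q_{t+\delta}\big]-o(\delta)\le w_t(\om)\le\E^\PP[w_{t+\delta}+F_{t+\delta}].
\]
Therefore
\[
0\le\kappa\delta+\E^\PP[(z,\tfrac12\gamma,1)\cdot K_{t+\delta}]+o(\delta)\le\delta\Big(\kappa+\sup_{a_1}h_t(\om,z,\gamma,a_0,a_1)\Big)+o(\delta).
\]
As $a_0$ is arbitrary, $w$ is a subsolution.

\smallskip
{\it Step 2.} Now let $w$ be a subsolution, with $L$ enlarged if necessary. Fix $\om$, $t<s$ and $a_0$. We double the process $K$, keeping a single state. Let $\mathcal Z$ be the closed set of all $\zeta=(r,x,K,K')\in[t,s]\times\Omega\times\mathbb L^2$ such that:
\begin{itemize}
\item $x=\om$ and $K=K'=0$ on $[0,t]$;
\item the three paths are constant on $[r,T]$;
\item $\dot K'_v\in\bR_v(x,a_0)$ for a.e.\ $v\in[t,r]$.
\end{itemize}
An \emph{extension} of $\zeta$ is an element of $\mathcal Z$ whose time is at least $r$ and whose paths agree with those of $\zeta$ on $[0,r]$. Put $M:=x-x_{\cdot\wedge t}-B$. Let $\cM(\zeta)$ be the set of laws $\mu$ on the extensions of $\zeta$ under which $M$ and $MM^\top-Q$ are martingales on $[r,T]$, for the filtration of the three paths.

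The martingale condition says that $\int I\dd\mu=I(\zeta)$ for every function of the form
\[
I=g\big((x,K,K')_{\cdot\wedge v}\big)(N_{v'}-N_v),
\]
where $v\le v'$, $g$ is bounded and continuous, and $N$ is an entry of $M$ or of $MM^\top-Q$. Together with the moment bounds in (F1), this shows that $\cM$ has compact values and a closed graph. It also shows that $\delta_\zeta\in\cM(\zeta)$, and that
\begin{equation}\label{concat}
\int\mu_{\zeta'}\,\mu(\dd\zeta')\in\cM(\zeta)\quad\text{for }\mu\in\cM(\zeta)\text{ and any measurable kernel }\mu_{\zeta'}\in\cM(\zeta').
\end{equation}
With $D:=(B-B',Q-Q')$, define the bounded u.s.c.\ function
\[
\Phi_n(\zeta):=w_r(x)+F'_r+\frac rn-n\int_0^T|D_v|^2\dd v .
\]

\smallskip
{\it Step 3.} We claim that, if $r<s$, then some $\mu\in\cM(\zeta)$ satisfies $\int\Phi_n\dd\mu>\Phi_n(\zeta)$. Set
\[
(z,\tfrac12\gamma):=2n(T-r)D_r,\qquad\bar h:=\sup_{a_1}h_r(x,z,\gamma,a_0,a_1),\qquad\kappa:=-\bar h-\tfrac1{2n}.
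\]
Choose $y\in\bR_r(x,a_0)$ with $(z,\frac12\gamma,1)\cdot y=\bar h$. Since $\kappa+\ol H_r(x,z,\gamma)<0$, the triple $(\kappa,z,\gamma)$ is not in $\ul{\mathcal J}^Lw(r,x)$. So for every $\eps\in(0,s-r]$, there are $\PP\in\cS(0,0)$ and $\tau\le\ch_\eps$ with
\begin{equation}\label{gain}
\E^\PP\big[w_{r+\tau}(x\otimes_rX)-w_r(x)-\kappa\tau-q^{z,\gamma}(X_\tau)\big]>0.
\end{equation}
Extend $\zeta$ up to time $r+\tau$ as follows. Continue $x$ and $K$ by the canonical process under $\PP$. Let $\dot K'_v$ be the projection of $y$ on $\bR_v(x\otimes_rX,a_0)$. The law $\mu$ of this extension lies in $\cM(\zeta)$.

Along the extension, the penalty $n\int_0^T|D|^2$ changes by
\[
\int_r^{r+\tau}2n(T-v)D_v\cdot\dot D_v\,\dd v=(z,\tfrac12\gamma)\cdot(D_{r+\tau}-D_r)+O(\eps)\tau .
\]
By continuity of $\bR$, we have $(z,\frac12\gamma,1)\cdot\dot K'_v\ge\bar h-o(1)$ as $\eps\to0$, uniformly along the extension. Using \eqref{ito}, we obtain
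\[
\int\Phi_n\dd\mu-\Phi_n(\zeta)\ge\E^\PP\Big[w_{r+\tau}(x\otimes_rX)-w_r(x)-q^{z,\gamma}(X_\tau)+\big(\bar h+\tfrac1n-o(1)\big)\tau\Big],
\]
where $o(1)$ is deterministic and independent of $(\PP,\tau)$. For small $\eps$, the right side is positive by \eqref{gain}.

\smallskip
{\it Step 4.} Let $\zeta_0:=(t,\om_{\cdot\wedge t},0,0)$, and let $\mu_n$ maximise $\int\Phi_n\dd\mu$ over $\cM(\zeta_0)$. Select measurably a law as in Step 3 on $\{r<s\}$, and take the Dirac mass on $\{r=s\}$. By \eqref{concat} and maximality, $\mu_n$ is carried by $\{r=s\}$. Comparing with $\delta_{\zeta_0}$ gives
\[
w_t(\om)\le\int\Big(w_s(x)+F'_s-n\int_0^T|D_v|^2\dd v\Big)\dd\mu_n+\frac Tn .
\]
Under a weak limit point $\mu$ of $(\mu_n)$, we thus have $D\equiv0$ and $w_t(\om)\le\int(w_s+F'_s)\dd\mu$. The law of $(x,K')$ under $\mu$ belongs to $\cS(t,\om)$ and satisfies $\Delta^{a_0}_{t,s}=0$. Hence $w$ is stable.
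\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
(i) The first two assertions follow from Theorem \ref{thm:dpp} and Proposition \ref{prop:visc}. Two simple controls have a common play, so $\ul V\le\ol V$. Simple state feedback controls are playable, so $\ol V_0^{\rm pl}\le\ol V_0$. A playable $\alpha^0$ has a weak solution against an $\eps$-optimal simple state feedback control of Player 1, so $\ol V_0^{\rm pl}\ge\ul V_0$. The bounds for $\ul V^{\rm pl}_0$ are symmetric.

(ii) By (i), any viscosity solution $u$ satisfies $\ul V\le u_*\le u^*\le\ol V$. By symmetry, it remains to show that $w:=\ol V_*$ is a supersolution. As $\ul V$ is l.s.c., we have $w\ge\ul V$, and so $w_T\ge\xi$. Fix $t<s$ and $a_1$. Every simple control of Player 0 has a common play with $a_1$. So Theorem \ref{thm:dpp} gives
\[
\ol V_t(\om)\ge\min\big\{\E^\PP[w_s+F_s]:\PP\text{ is a play of }a_1\text{ from }(t,\om)\big\}.
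\]
The right side is l.s.c.\ in $(t,\om)$, by Lemma \ref{lem:E} for Player 1. We may therefore replace $\ol V_t$ by $w_t$. Proposition \ref{prop:visc} for Player 1 now applies.

(iii) Fix $(t,\om,z,\gamma)$ with $t<T$, and let $s=t+\delta$. Let $\chi\in C_c^\infty(\R^d)$ equal $q^{z,\gamma}$ near $0$. Let $V^0$ be the value for $\xi=0$. It is continuous, being both u.s.c.\ and l.s.c. For $\xi:=\chi(X_s-X_t)-V^0_s$, the value at time $s$ is $\chi(X_s-X_t)$. By It\^o's formula and (F1), uniformly over $\PP\in\cS(t,\om)$,
\[
\E^\PP[\chi(X_s-X_t)+F_s]=\E^\PP[(z,\tfrac12\gamma,1)\cdot K_s]+o(\delta).
\]
Against a simple control, Player 1 can answer each action $a_0$ by an action $a_1$ with $h_t(\om,z,\gamma,a_0,a_1)\ge\ol H_t(\om,z,\gamma)-\delta$. This answer is a simple control. By (F3) and Theorem \ref{thm:dpp}, $\ol V_t(\om)\ge\delta\ol H_t(\om,z,\gamma)-o(\delta)$. Likewise $\ul V_t(\om)\le\delta\ul H_t(\om,z,\gamma)+o(\delta)$. Hence $\ol H\le\ul H$ for $t<T$, and for $t=T$ by continuity. The reverse inequality always holds.
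\end{proof}

\section{Proof of Theorem \ref{thm:generic}}

\subsection{Lipschitz coefficients}

{\it Step 1: constant coefficients.} Let $k$ depend on $a$ only, and let $\xi=g(\om_T)$ with $g\in C_b(\R^d)$. By \eqref{U}, $\ol V_t(\om)=\ol v(t,\om_t)$ and $\ul V_t(\om)=\ul v(t,\om_t)$, where $\ol v$ is u.s.c.\ and $\ul v$ is l.s.c.\ on $(0,T]\times\R^d$. Apply stability and It\^o's formula to a smooth test function. This shows that $\ol v$ is a subsolution of $-\partial_tv-H(Dv,D^2v)=0$ in the Crandall--Lions sense. Likewise, $\ul v$ is a supersolution.

We use \cite[Theorem 8.2]{CIL}. On a ball, a subsolution of this equation lies below a supersolution, provided they are separated by $0$ on the lateral boundary and by a continuous function at time $T$. Adding a constant, we may assume $\ul v\ge0$. As $H$ is Lipschitz, $\ol v-\eps e^{\lambda(T-t)}(1+|x|^2)$ is a subsolution for large $\lambda$. It is negative outside a ball. Letting $\eps\to0$, we get $\ol v\le\ul v$ for $t>0$. The time $t=0$ is covered by lengthening the horizon, since the game is time-homogeneous.

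\smallskip
{\it Step 2: frozen coefficients.} Let $(b',\sigma',f',\xi')$ satisfy Assumption \ref{ass} and \eqref{isaacs}. Let $\mathrm p_n\om$ be the linear interpolation of $\om$ at the points $s_j=jT/n$. Set $\xi^n:=\xi'\circ\mathrm p_n$ and
\[
(b^n,\sigma^n,f^n)_t(\om,a):=(b',\sigma',f')_{s_j}(\mathrm p_n\om,a),\qquad t\in[s_j,s_{j+1}).
\]
Subsection \ref{sec:dpp} applies to this game. Suppose that its two values agree at time $s_{j+1}$ and depend only on $\om_{s_1},\dots,\om_{s_{j+1}}$. They are then continuous. By Theorem \ref{thm:dpp} (iii) and Step 1, the same properties hold at $s_j$. So the frozen game has a value $V^n_0$. The function
\[
e_n(\om):=|\xi^n-\xi'|(\om)+\sup_{t<T,\,a}\big|(b^n,\sigma^n,f^n)_t-(b',\sigma',f')_t\big|(\om,a)
\]
is bounded uniformly in $n$, and tends to $0$ uniformly on compact sets.

\smallskip
{\it Step 3: coupling.} Suppose that, for some $\eta\ge0$ and all arguments,
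\begin{equation}\label{close}
|(b,\sigma)_t(\om,a)-(b',\sigma')_t(\om',a)|\le C(\eta+\|\om-\om'\|_t).
\end{equation}
Let $\beta$ be a simple state feedback control which guarantees $V_0^n+1/n$ in the frozen game. We may assume that its grid $(t_i)$ contains the points $s_j$. We construct $(X,K,X',K')$ one grid interval at a time.

On $[t_i,t_{i+1}]$, let $a_0:=\beta_{t_i}(X')$. Given the past, let $(X,K)$ follow a maximiser for $\cE^{a_0}_{t_i,t_{i+1}}\ol V_{t_{i+1}}(X)$, independently of the increments of an auxiliary Brownian motion $W$. Consider the compact set
\[
\ol{\rm conv}\,\big\{\big(k_t(X,a),\,k^n_t(X',a),\,\sigma^n_t(X',a)\sigma_t(X,a)\big):a\in\{a_0\}\times A_1\big\}.
\]
It involves $X'$ only up to time $t_i$, and its first projection is $\bR_t(X,a_0)$. Let $(\dot K_t,\dot K'_t,\nu_t)$ be its element of least norm with first component $\dot K_t$. Write $c=\dot Q$ and $c'=\dot Q'$. The matrix $\left(\begin{smallmatrix}c&\nu^\top\\\nu&c'\end{smallmatrix}\right)$ is non-negative, so we may set
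\[
\dd X'_t:=\dd B'_t+\nu_tc_t^+\dd M_t+(c'_t-\nu_tc_t^+\nu_t^\top)^{1/2}\dd W_t .
\]
Then $\langle X'\rangle=Q'$ and $\dd\langle X',X\rangle=\nu\,\dd t$. Hence $(X',K')$ is a play of $\beta$ in the frozen game. Using also the stability of $\ol V$, we get
\[
\ol V_0\le\E[\xi(X)+F_T],\qquad\E[\xi^n(X')+F'_T]\le V^n_0+1/n .
\]
The quantity $|\dot B-\dot B'|^2+\mathrm{Tr}(c+c'-2\nu)$ is a convex function of the selected element. It is therefore at most $\sup_a|(b,\sigma)_t(X,a)-(b^n,\sigma^n)_t(X',a)|^2$. By \eqref{close} and the inequalities of Doob and Gronwall,
\[
\E\|X-X'\|_T^2\le C\big(\eta^2+\E[e_n(X')^2]\big).
\]
The same convexity argument bounds $|\dot F-\dot F'|$, so that
\begin{equation}\label{couple}
\ol V_0-V_0^n\le\frac1n+\E\Big[|\xi(X)-\xi'(X')|+T\sup_{t,a}|f_t(X,a)-f'_t(X',a)|+(1+T)e_n(X')\Big].
\end{equation}
The laws of $X'$ are tight as $n$ varies, so $\E[e_n(X')^2]\to0$.

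\smallskip
{\it Step 4: conclusion.} First let $b$ and $\sigma$ be Lipschitz in $\om$. Take the primed data equal to the unprimed ones, and $\eta=0$. By tightness and continuity, the right side of \eqref{couple} tends to $0$. Together with the symmetric estimate, this gives $\ol V_0=\ul V_0=\lim_nV_0^n$.

Under \eqref{lip}, suppose that $\ol V_s=\ul V_s$. This function is then continuous. Consider the game with horizon $s$ and this terminal payoff, shifted to a position $(t,\om)$ with $s-\delta\le t\le s$. Its drift and volatility are Lipschitz. By Theorem \ref{thm:dpp} (iii), $\ol V_t=\ul V_t$. Finitely many such steps cover $[0,T]$.

Finally, let all the data be Lipschitz. Apply Step 3 to the games shifted to $(t,\om)$ and $(t,\om')$, with $\eta=\|\om-\om'\|_t$. Letting $n\to\infty$ in \eqref{couple} gives $V_t(\om)-V_t(\om')\le C\eta$. This proves (i).\qed

\subsection{Generic coefficients}

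For $\mathfrak g\in\mathfrak G$, put $\mathfrak g^\delta_t(\om,a):=\mathfrak g_t(\om_{\cdot\wedge(t-\delta)^+},a)$. Then $\mathfrak g^\delta$ belongs to $\mathfrak G$, satisfies \eqref{lip} with $C=0$, and tends to $\mathfrak g$ as $\delta\to0$. By (i), the triples for which $\ol V=\ul V$ for every $\xi$ are dense.

Use one constant $L$ for all of $\mathfrak G$, and fix $\xi$. The defect $\Delta^{a_0}_{t,s}$ is jointly continuous in $(\mathfrak g,t,X,K)$. By (F1) and backward induction, $U^{\iota,m}$ is u.s.c.\ in $(\mathfrak g,\theta)$ for $m<\infty$. Hence so are $\ol V$ and $\ol V-\ul V$. It follows that the sets
\[
O(\xi,j,l):=\Big\{\mathfrak g\in\mathfrak G:\max_{[0,T]\times\Omega_j}(\ol V-\ul V)<1/l\Big\}
\]
are open and dense.

Each space $C(\Omega_j)$ is separable. By Tietze's theorem, there is thus a countable set $\Xi\subset C_b(\Omega)$ such that every $\xi\in C_b(\Omega)$ is the limit, uniformly on each $\Omega_j$, of a bounded sequence in $\Xi$. Replacing $\xi$ by $\xi'$ changes the values at $\theta$ by at most $\sup_{\PP\in\cS(\theta)}\E^\PP|\xi-\xi'|$. By (F1), this tends to $0$ along such a sequence, for $\theta\in[0,T]\times\Omega_*$. So the intersection of the sets $O(\xi,j,l)$ over $\xi\in\Xi$ and $j,l\ge1$ has the required property. It is a dense $G_\delta$ by Baire's theorem.\qed

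\section{Proof of Theorem \ref{thm:saddle}}

Write $\cS:=\cS(0,0)$ and $Y_t:=\ol V_t(X)+F_t$. By hypothesis, $\ol V$ is continuous on each compact set $[0,T]\times\Omega_j$. So $Y$ is bounded and has continuous paths a.s.\ under every $\PP\in\cS$. An \emph{optional time} is a $[0,T]$-valued stopping time of the right-continuous version of $\widehat{\mathbb F}$.

\subsection{An estimate valid under all laws}

\begin{lemma}\label{lem:safe}
For each $\eps>0$, there are a simple state feedback control $\beta$ of Player 0 and a constant $m'\ge1$ such that
\[
\E^\PP[Y_\tau-Y_\rho]\le\eps+m'\,\E^\PP[\Delta^\beta_{\rho,\tau}]
\]
for all $\PP\in\cS$ and all optional times $\rho\le\tau$.
\end{lemma}

\begin{proof}
Choose $j$ such that $\PP[X\notin\Omega_j]\le\eps$ for all $\PP\in\cS$. By Dini's theorem for u.s.c.\ functions, there is an index $\iota$ with $U^\iota<\ol V+\eps$ on $[0,T]\times\Omega_j$. Refine its grid so that $Y$ oscillates by at most $\eps$ on each grid interval when $X\in\Omega_j$. By Dini's theorem again, there is $m<\infty$ with $\ol V\le U^{\iota,m}<\ol V+\eps$ on $[0,T]\times\Omega_j$. Let $\beta:=\beta^{\iota,m}$.

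Both $Y$ and the defect are bounded and continuous in time. Approximating from above, we may therefore assume that $\rho$ and $\tau$ are $\widehat{\mathbb F}$-stopping times with finitely many values. The desired inequality only involves $\PP$ up to time $\tau$. By finitely many pastings, we may thus also assume that $\Delta^\beta_{\tau,T}=0$ a.s.

Let $\rho'$ and $\tau'$ be the first grid points not smaller than $\rho$ and $\tau$. For $\rho'\le t_i<\tau'$, subadditivity and monotonicity give $\Delta^\beta_{t_i,t_{i+1}}\le\Delta^\beta_{\rho,\tau}$. Summing \eqref{super} over these $i$, we get
\[
\E^\PP[U^{\iota,m}_{\tau'}+F_{\tau'}]\le\E^\PP[U^{\iota,m}_{\rho'}+F_{\rho'}]+mN\,\E^\PP[\Delta^\beta_{\rho,\tau}].
\]
The first two expectations are within $C\eps$ of $\E^\PP[Y_\tau]$ and $\E^\PP[Y_\rho]$, where $C$ depends only on $L$, $T$ and $\sup|\xi|$. It remains to rename $\eps$.
\end{proof}

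\subsection{Construction of an optimal control}

We combine the controls of Lemma \ref{lem:safe}, at all accuracies, into a single one. Each is used until its defect reaches a threshold, and is then replaced by the next coarser one. As there is no finest accuracy to start from, the switching times are obtained as monotone limits.

\begin{proposition}\label{prop:cascade}
Let $\rho$ be an optional time such that $\E^\PP[Y_\rho]=V_0$ for all $\PP\in\cS$. Let $\bar\alpha^0$ be any feedback control. Then there is a feedback control $\widehat\alpha^0$, equal to $\bar\alpha^0$ on $[0,\rho]$, with $\ol J((0,0),\widehat\alpha^0)=V_0$.
\end{proposition}

\begin{proof}
Let $\beta^n$ and $m_n$ be given by Lemma \ref{lem:safe} for $\eps=2^{-n}$. Write $\Delta^n:=\Delta^{\beta^n}$ and $r_n:=2^{-n}/m_n$. Let $N_n$ be the number of grid points of $\beta^n$. Set
\[
T_n(s):=\inf\{t\ge s:\Delta^n_{s,t}\ge r_n\}\wedge T .
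\]
The map $T_n$ is non-decreasing, because the defect is monotone in the interval. It sends optional times to optional times, because $t\mapsto\Delta^n_{\tau\wedge t,t}$ is continuous and adapted when $\tau$ is optional. For $l\ge1$, define
\[
\tau^l_{l+1}:=\rho,\qquad\tau^l_n:=T_n(\tau^l_{n+1}),\quad n=l,\dots,1 .
\]
We have $\tau^{l+1}_{l+1}\ge\rho=\tau^l_{l+1}$. By monotonicity, $\tau^l_n$ is non-decreasing in $l$. The limits $\tau_n:=\lim_l\tau_n^l$ are optional times, and $\rho\le\tau_{n+1}\le\tau_n$.

These times have two properties. First, apply Lemma \ref{lem:safe} on each interval $[\tau^l_{i+1},\tau^l_i]$, $n\le i\le l$, over which $\Delta^i\le r_i$. Summing gives $\E^\PP[Y_{\tau^l_n}]\le V_0+\sum_{i\ge n}2^{1-i}$. Letting $l\to\infty$,
\begin{equation}\label{safe}
\E^\PP[Y_{\tau_n}]\le V_0+2^{2-n}\qquad\text{for every }\PP\in\cS .
\end{equation}
Second, if $\tau_n<T$, then $\tau^l_n<T$ for all $l\ge n$. In that case $\Delta^n_{\tau^l_{n+1},\tau^l_n}=r_n$. By continuity,
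\begin{equation}\label{alarm}
\Delta^n_{\tau_{n+1},\tau_n}=r_n\quad\text{on }\{\tau_n<T\}.
\end{equation}

Define $\widehat\alpha^0_t:=\beta^n_t$ if $t\in(\tau_{n+1},\tau_n]$ for some $n\ge1$, and $\widehat\alpha^0_t:=\bar\alpha^0_t$ otherwise. These intervals are disjoint, and their indicators are left-continuous and $\widehat{\mathbb F}$-adapted. So $\widehat\alpha^0$ is a feedback control.

Fix $n$, and $\delta>0$ with $\Lambda(N_n+1)\delta<r_n$. Let $\PP$ be a play of $\widehat\alpha^0$, or of $\widehat\alpha^{0,\pi}$ with $|\pi|\le\delta$. On $(\tau_{n+1},\tau_n]$, the action applied is $\beta^n_t$, except possibly within $\delta$ after $\tau_{n+1}$ or after a grid point of $\beta^n$. By \eqref{defect},
\[
\Delta^n_{\tau_{n+1},\tau_n}\le\Lambda(N_n+1)\delta<r_n,\qquad\PP\text{-a.s.}
\]
So $\tau_n=T$ a.s.\ by \eqref{alarm}, and \eqref{safe} reads $\E^\PP[\xi+F_T]\le V_0+2^{2-n}$. As $n$ is arbitrary, $\ol J((0,0),\widehat\alpha^0)\le V_0$. The reverse inequality holds by the definition of $\ol V$.
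\end{proof}

Applying the proposition to both players, with $\rho=0$, proves Theorem \ref{thm:saddle} (i).

\subsection{Solvability of the closed-loop equation}

We now prove (ii). By Theorem \ref{thm:generic}, $V$ is continuous on $\Theta$ and Lipschitz in $\om$.

\smallskip
{\it Step 1: a law under which $Y$ is a martingale.} Apply Lemma \ref{lem:safe} to each player with $\eps=2^{-n}$. Let $\PP_n$ be a weak solution for the resulting pair of simple controls. Both defects vanish under $\PP_n$. Let $s<t$ and $S\in\widehat{\mathcal F}_s$. Taking $\rho=s$ and $\tau=t\mathbf 1_S+s\mathbf 1_{S^c}$, we get
\[
\big|\E^{\PP_n}[(Y_t-Y_s)\mathbf 1_S]\big|\le2^{-n}.
\]
Integrating over level sets, we may replace $\mathbf 1_S$ by any continuous $\widehat{\mathcal F}_s$-measurable function with values in $[0,1]$. So $Y$ is a martingale under a limit point $\widehat\PP\in\cS$ of $(\PP_n)$.

The sets $k_t(\om,A)$ are compact, convex and continuous in $(t,\om)$. Hence the constraint that $\dot K_t\in k_t(X,A)$ a.e.\ defines a closed subset of $\widehat\Omega$, which carries $\widehat\PP$. Apply measurable selection on the predictable $\sigma$-field, and modify the selector on a null set. This gives a pair $\bar\alpha$ of feedback controls with
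\begin{equation}\label{bar}
\dot K_t=k_t(X,\bar\alpha_t),\qquad\dd t\otimes\dd\widehat\PP\text{-a.e.}
\end{equation}

\smallskip
{\it Step 2: $Y$ is a stochastic integral of $M$ under $\widehat\PP$.} Let $M^*_{t,\delta}:=\sup_{t\le s\le t+\delta}|M_s-M_t|$. As $V$ is Lipschitz,
\[
|Y_{t+\delta}-V_{t+\delta}(X_{\cdot\wedge t})-F_t|\le C(M^*_{t,\delta}+\delta).
\]
Conditioning on $\widehat{\mathcal F}_t$ gives $|Y_t-V_{t+\delta}(X_{\cdot\wedge t})-F_t|\le C\sqrt\delta$. Hence
\begin{equation}\label{incr}
|Y_{t+\delta}-Y_t|\le C(\sqrt\delta+M^*_{t,\delta}),\qquad\widehat\PP\text{-a.s.}
\end{equation}
In particular, for a suitable $C$, the continuous finite-variation process $Ct-\langle Y\rangle_t$ is a submartingale. It is therefore non-decreasing. So $\langle(Y,M)\rangle$ has a bounded density. Let $\Sigma$ be the symmetric square root of this density, with first row $\Sigma^Y$ and remaining rows $\Sigma^M$. On an extension of the space, $\dd(Y,M)=\Sigma\,\dd W$ for a $(d+1)$-dimensional Brownian motion $W$.

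Let $t$ be a Lebesgue point of the map $t\mapsto\Sigma_t\in L^2(\widehat\PP)$. By Doob's inequality, as $\delta\to0$, the processes
\[
\delta^{-1/2}\big((Y,M)_{t+\delta s}-(Y,M)_t\big),\qquad s\in[0,1],
\]
converge in law to $\Sigma_t\widetilde W$, where $\widetilde W$ is a Brownian motion independent of $\Sigma_t$. By \eqref{incr},
\[
|\Sigma^Y_t\widetilde W_1|\le C\Big(1+\sup_{s\le1}|\Sigma^M_t\widetilde W_s|\Big)\quad\text{a.s.}
\]
The Wiener measure has full support. Hence, a.s., this inequality also holds with $\widetilde W$ replaced by any linear path $s\mapsto sv$. Scaling $v$ gives $|\Sigma_t^Yv|\le C|\Sigma^M_tv|$ for all $v$. It follows that $Z^\top:=\Sigma^Y(\Sigma^M)^+$ is bounded and satisfies $\Sigma^Y=Z^\top\Sigma^M$. Therefore
\[
Y=V_0+\int_0^\cdot Z_t\cdot\dd M_t,\qquad\widehat\PP\text{-a.s.}
\]

\smallskip
{\it Step 3: a pathwise test.} Approximate $Z$ in $L^2(\dd t\otimes\dd\widehat\PP)$ by bounded $\widehat{\mathbb F}$-adapted processes $Z^j$ which are piecewise constant on deterministic grids. Their integrals against $M$ are finite sums, defined on all of $\widehat\Omega$. Set
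\[
\rho_j:=\inf\Big\{t:\Big|Y_t-V_0-\int_0^tZ^j\cdot\dd M\Big|\ge2^{-j}\Big\}\wedge T,\qquad\rho^l:=\inf_{j\ge l}\rho_j,\qquad\rho:=\sup_l\rho^l .
\]
These are optional times. Passing to a subsequence of $(Z^j)$, we may assume that $\widehat\PP[\rho_j<T]\le2^{-j}$. By the Borel--Cantelli lemma, $\rho=T$, $\widehat\PP$-a.s.

Under any $\PP\in\cS$, the integrals $\int Z^j\cdot\dd M$ are martingales. So $|\E^\PP[Y_{\rho^l}]-V_0|\le2^{-j}$ for all $j\ge l$. Letting $j\to\infty$ and then $l\to\infty$ gives $\E^\PP[Y_\rho]=V_0$.

Apply Proposition \ref{prop:cascade} to both players, with this $\rho$ and with $\bar\alpha$ from Step 1. The resulting saddle point $\widehat\alpha$ equals $\bar\alpha$ on $[0,T]$, $\widehat\PP$-a.s. By \eqref{bar}, $\widehat\PP$ is a weak solution for $\widehat\alpha$. This proves (ii).

\subsection{State feedback controls}

Under the condition in (iii), every play of every control satisfies $\Pi Q\Pi^\top=0$, and so does $\widehat\PP$. Hence $\Pi B=\Pi X$. Since affine relations pass to closed convex hulls, we also have
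\[
Q=\langle X\rangle,\qquad(\dot B_t,\dot F_t)=\ell_t(X)[\dot Q_t,\Pi\dot B_t]\quad\text{a.e.}
\]
The quadratic variation has an adapted version which does not depend on the law \cite{Kar}. Taking left derivatives in these formulae gives an $\mathbb F$-progressively measurable process. Set it to $0$ where it is undefined or outside $\mathbb B$, and let $\mathsf K(X)$ be its time integral. Then $K=\mathsf K(X)$ a.s.\ under all the laws just mentioned.

The processes $\widehat\alpha^i_t(X,\mathsf K(X))$ are state feedback controls. Their exact and sampled plays are those of $\widehat\alpha^i$. In case (ii), $\widehat\PP$ is still a weak solution for them. This proves (iii).\qed

\end{document}
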